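\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\title{A Faber--Krahn theorem for the higher eigenvalues\\ of subsets of the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the $k^{th}$ adjacency eigenvalue of an induced subgraph of the Hamming cube can be, given its number of vertices. If $B$ is a Hamming ball of radius between $\eta n$ and $(1/2-\eta)n$, then every set $A$ of the same size satisfies $\lambda_k(A)\le\lambda_k(B)+O_\eta(\log n)$, simultaneously for all $k\le|B|^{1-\eta}$. The eigenvalues in question are of order $n$. The proof rests on a sharp logarithmic Sobolev inequality for density matrices.

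As consequences, we obtain a discrete form of Luttinger's inequality for the heat trace, the asymptotic optimality of balls for the lower half of the Dirichlet spectrum at every vanishing density, and a sharp uncertainty principle for subspaces of exponential dimension.
\end{abstract}

\section{Introduction}

For $A\subseteq\cube$, let $\lambda_1(A)\ge\lambda_2(A)\ge\ldots$ be the adjacency eigenvalues of the subgraph of the Hamming cube induced by $A$. Our subject is the function
\[
\Lambda_k(s)~=~\max\big\{\lambda_k(A):~A\subseteq\cube,~|A|=s\big\},\qquad 1\le k\le s\le 2^n .
\]
Finding $\Lambda_1$ is the Faber--Krahn problem for the cube. It goes back to Friedman and Tillich \cite{FT}, who derived the first linear programming bound \cite{MRRW} for linear codes from the top eigenvalue of a Hamming ball, and asked whether another set could do better. Samorodnitsky \cite{Sam} showed that balls of growing radius are optimal up to a factor $1+o(1)$. Bollob\'as, Lee and Letzter \cite{BLL} showed that balls of fixed radius are exactly optimal for large $n$. Avni and Samorodnitsky \cite{AS} proved that balls asymptotically minimize $n-\lambda_1$ at every vanishing density. For balls of linear radius, the bounds in \cite{Sam,AS} determine $\Lambda_1$ up to an additive $O(n^{1/3})$. Powers of other graphs are treated in \cite{YW}.

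The paper \cite{AS} also computes the whole spectrum of a ball. The eigenvalues come in families indexed by a harmonic degree $t$, and the results above involve only $t=0$. The other families have since turned out to matter: harmonics of degree linear in $n$ are behind the recent improvements of the bounds of \cite{MRRW} by OpenAI and by Alrabiah and Guruswami \cite{AG}. (See \cite{Barg} for an account of both.) This suggests asking whether the rest of the spectrum of a ball is extremal too.

We show that it is. For a ball of linear radius, no set of the same size improves on any of its first $|B|^{1-\eta}$ eigenvalues by more than $O(\log n)$. This accuracy is enough to identify the second term of $\Lambda_k(s)$, which has order $n^{1/3}$ and involves the first zero of the Airy function.

We begin with the notions and the known facts that will be used.

\subsubsection*{Hamming balls and density matrices}

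Logarithms are natural, and $h(a)=-a\ln a-(1-a)\ln(1-a)$. The $\ell^{th}$ \emph{level} of the cube is the set of points of weight $|x|=\ell$, and the ball $B(n,r)$ is the union of the levels $0,\ldots,r$. For $r\le n/2$ we have $|B(n,r)|\le e^{nh(r/n)}$, and for $0<t<n$ we have $\binom nt\ge e^{nh(t/n)}/\sqrt{8t}$. We write $M$ for the adjacency matrix of the cube and $M_A$ for its restriction to $A$. By interlacing, $\lambda_k(A)$ does not decrease when $A$ is enlarged.

\begin{lemma}[\cite{AS}; see also \cite{Sch}]\label{lem:ball}
Let $B=B(n,r)$, $r\le n/2$. For $0\le t\le r$, let $M_t$ be the symmetric tridiagonal matrix with rows $\ell=t,\ldots,r$, zero diagonal, and
\[
M_t(\ell-1,\ell)=\sqrt{(\ell-t)(n-t-\ell+1)}.
\]
In a suitable orthonormal basis, $M_B$ is the direct sum over $t$ of $\binom nt-\binom n{t-1}$ copies of $M_t$. In each copy, the basis function of row $\ell$ is supported on level $\ell$.
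\end{lemma}

A \emph{density matrix} is a real positive semidefinite matrix $\rho$ of trace $1$. Its diagonal $p$ is a probability distribution. We attach two entropies to $\rho$: the Shannon entropy $H(\rho)=-\sum_xp(x)\ln p(x)$ of its diagonal, and its von Neumann entropy $S(\rho)=-\Tr\rho\ln\rho$. Always $S(\rho)\le H(\rho)$.

A \emph{pinching} is a map $\rho\mapsto\sum_j\Pi_j\rho\Pi_j$, where the $\Pi_j$ are orthogonal projections summing to the identity. The relative entropy $D(\rho\|\rho')=\Tr\rho(\ln\rho-\ln\rho')$ does not increase when the same pinching is applied to both arguments \cite{Lin}. Moreover, $D(\rho\|P\rho)=S(P\rho)-S(\rho)$ for every pinching $P$.

\subsection{Our results}

{\bf Notation}. For $0\le b\le a\le1/2$, let
\[
\Phi(a,b)~=~2\sqrt{(a-b)(1-a-b)}~=~\sqrt{(1-2b)^2-(1-2a)^2}.
\]
Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. For $b<a$, let
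\[
\gamma(a,b)~=~\zeta\cdot\left(\frac{2(1-2a)^2}{\Phi(a,b)}\right)^{1/3}.
\]

Our starting point is a logarithmic Sobolev inequality for density matrices.

\begin{proposition}\label{pro:LS}
Let $\rho$ be a density matrix on $\cube$. Define $a,b\in[0,1/2]$ by $H(\rho)=nh(a)$ and $S(\rho)=nh(b)$. Then $\Tr\rho M\le n\,\Phi(a,b)$.
\end{proposition}

Equality holds for tensor powers of $2\times2$ density matrices with non-negative entries, so the bound is attained for every pair $b\le a$. For $\rho$ of rank one, this is the inequality of \cite{Sam}. It yields the following bound, valid for all values of the parameters.

\begin{theorem}\label{thm:sum}
Let $A\subseteq\cube$ and $1\le k\le|A|$. Define $a,b\in[0,1/2]$ by $|A|=e^{nh(a)}$ and $k=e^{nh(b)}$. Then
\[
\lambda_k(A)~\le~\frac{\lambda_1(A)+\ldots+\lambda_k(A)}k~\le~n\,\Phi(a,b).
\]
\end{theorem}

A ball of linear radius misses this bound by a term of order $n^{1/3}$. Our main result is that every other set misses it by at least as much, up to $O(\log n)$.

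\begin{theorem}\label{thm:main}
Fix $\eta>0$. Let $n\ge2$, and let $s=e^{nh(a)}$ and $k=e^{nh(b)}$ be integers, where $b\ge0$ and $b+\eta\le a\le1/2-\eta$. Then
\[
\Lambda_k(s)~=~\Phi(a,b)\cdot n~-~\gamma(a,b)\cdot n^{1/3}~+~O_\eta(\log n).
\]
The same estimate holds for $\lambda_k(B)$, where $B$ is the largest Hamming ball with at most $s$ points.
\end{theorem}

The ball in this theorem does not depend on $k$. By concavity of $h$, the condition $k\le s^{1-\eta}$ implies $b\le(1-\eta)a$. Hence the following is immediate.

\begin{corollary}\label{cor:ball}
Let $B=B(n,r)$ with $\eta n\le r\le(1/2-\eta)n$, and let $|A|=|B|$. Then
\[
\lambda_k(A)~\le~\lambda_k(B)+O_\eta(\log n)\qquad\text{for all }1\le k\le|B|^{1-\eta}.
\]
\end{corollary}

An error term cannot be avoided here.

\begin{example}
Let $2\le r\le n/3$, and let $A$ be the union of two balls of radius $r-1$ with antipodal centers. Then $|A|\le|B(n,r)|$ and $\lambda_2(A)=\lambda_1(B(n,r-1))$. This exceeds the second eigenvalue of $M_0$, by strict interlacing. It also exceeds the top eigenvalue of $M_t$ for $t\ge1$, which equals $\lambda_1(B(n-2t,r-t))$. So $\lambda_2(A)>\lambda_2(B(n,r))$.
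\end{example}

We add three remarks.

-- We do not know whether $O(\log n)$ can be replaced by $O(1)$ in Corollary~\ref{cor:ball}.

-- The idea of the proof of Theorem~\ref{thm:main} is as follows. Write $M=J+J^{\top}$, where $J$ lowers the level. We show that Proposition~\ref{pro:LS} survives, with a logarithmic loss, when $M$ is replaced by $2(J^{\top}J)^{1/2}$. The difference between these two operators acts as a one-dimensional kinetic energy in the variable $\ln p(x)$. The bound on $|A|$ confines this variable to a half-line, and the entropy supplies a linear potential. This is the source of the Airy function.

-- Bounding eigenvalue sums through Sobolev inequalities for density matrices is a classical device of Lieb and Thirring; see \cite{Rum} for general versions. A different matrix extension of \cite{Sam}, for the depolarizing semigroup, is due to Beigi \cite{Bei}.

\subsection{Applications}

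\subsubsection{The heat trace}

Luttinger \cite{Lut} proved that a Euclidean ball maximizes the trace of the Dirichlet heat kernel among domains of given volume. In the cube, the corresponding trace is $e^{-\beta n}\Tr e^{\beta M_A}$. Luttinger's inequality holds for it up to a polynomial factor.

\begin{corollary}\label{cor:heat}
For all $\eta,\beta>0$ there is a constant $C$ with the following property. If $B=B(n,r)$ with $\eta n\le r\le(1/2-\eta)n$, and $|A|\le|B|$, then $\Tr e^{\beta M_A}\le n^C\cdot\Tr e^{\beta M_B}$.
\end{corollary}

\subsubsection{Dirichlet eigenvalues of large sets}

The numbers $n-\lambda_k(A)$ are the Dirichlet eigenvalues of $A$. The first of them is the fractional edge boundary of \cite{Sam}. For very large sets they may be much smaller than $\log n$, and a multiplicative comparison is the natural one. For $k=1$ such a comparison is proved in \cite{AS}. It extends to half of the spectrum.

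\begin{corollary}\label{cor:large}
Let $B$ be a Hamming ball and let $|A|=|B|$. Then for all $1\le k\le|B|/2$,
\[
n-\lambda_k(A)~\ge~(1-o(1))\cdot\big(n-\lambda_k(B)\big),
\]
where $o(1)$ tends to $0$ as $|B|/2^n\to0$, uniformly in $n$, $k$ and $A$.
\end{corollary}

\subsubsection{An uncertainty principle for subspaces}

Let $\mathcal P_d$ be the space of functions of Fourier degree at most $d$ on $\cube$. Fix $0<\theta<1$. Let $s_\theta(n,d,k)$ be the least size of a set $A$ for which some $k$-dimensional subspace $W\subseteq\mathcal P_d$ satisfies
\[
\sum_{x\in A}f(x)^2~\ge~\theta\sum_xf(x)^2\qquad\text{for all }f\in W.
\]
For $k=1$, the exponent of this quantity is given by the uncertainty principle of Polyanskiy and Samorodnitsky \cite{PS}. Weinberger \cite{Wei} raised the question for subspaces, and determined $\ln s_\theta$ up to $O(d^{1/3})$ when $k\le\binom n{\lfloor d^{1/3}\rfloor}$. In that range the main term does not depend on $k$. We obtain the answer for exponentially large $k$, where it does.

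\begin{corollary}\label{cor:uncertainty}
Let $d=\delta n$ and $k=e^{nh(b)}$, where $b\ge 0$ and $b+\eta\le\delta\le1/2-\eta$. Then
\[
\ln s_\theta(n,d,k)~=~n\cdot h\left(\frac12-\sqrt{(\delta-b)(1-\delta-b)}\right)+O_{\eta,\theta}\left(n^{1/3}\log^2n\right).
\]
\end{corollary}

The upper bound comes from a construction of the same kind as in \cite{Wei}. The new part is the lower bound.

\section{Proofs}

Throughout, $N=n^{1/3}$. Unless stated otherwise, $C$, $\eps$ and the constants in $O(\cdot)$ are positive and depend only on $\eta$. Their values may change from line to line.

\subsection{Proof of Proposition~\ref{pro:LS} and Theorem~\ref{thm:sum}}

Define $\varphi$ on the triangle $0\le y\le x\le\ln2$ by $\varphi(h(a),h(b))=\Phi(a,b)$. Let
\[
g(Y)=\sum_{j\ge1}\frac{Y^j}{2j(2j-1)},\qquad\text{so that}\qquad h(a)=\ln2-g\big((1-2a)^2\big).
\]
Let $Y(x)\in[0,1]$ be the solution of $g(Y)=\ln2-x$. Then $\varphi(x,y)=\sqrt{Y(y)-Y(x)}$.

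\begin{lemma}\label{lem:concave}
The function $\varphi$ is concave. At an interior point of the triangle, its second derivative in the direction $(\dot x,\dot y)$ is at most $-\frac2{135}\,\varphi\cdot\dot x^2/g'(Y(x))^2$.
\end{lemma}

\begin{proof}
Let $w=g'/g''$ and $W(Y)=w(Y)+2Y$. The power series gives $g'+2Yg''=\frac1{2(1-Y)}$, and hence
\[
\frac1{W(Y)}~=~2(1-Y)g''(Y)~=~\sum_{j\ge0}\frac{Y^j}{(2j+1)(2j+3)}.
\]
So $2\le W\le3$ and $(1/W)'\ge1/15$. Let $w_x,w_y$ be the values of $w$ at $Y(x),Y(y)$, and let $F=Y(y)-Y(x)=\varphi^2$. Then $w_x\le3$, and
\begin{equation}\label{eq:w}
w_x-(w_y+2F)~=~W(Y(x))-W(Y(y))~\ge~4F/15 .
\end{equation}
We have $Y'=-1/g'(Y)$ and $Y''=-(Y')^2/w(Y)$. Put $\alpha=Y'(x)\dot x$ and $\beta=Y'(y)\dot y$. The directional second derivative $\ddot\varphi$ satisfies
\[
-4\varphi^3\ddot\varphi~=~(\beta-\alpha)^2+\frac{2F\beta^2}{w_y}-\frac{2F\alpha^2}{w_x}
~\ge~2F\alpha^2\left(\frac1{w_y+2F}-\frac1{w_x}\right)~\ge~\frac{8F^2\alpha^2}{135}.
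\]
The first inequality is obtained by minimizing over $\beta$, and the second follows from (\ref{eq:w}).
\end{proof}

Fix $0<b<a<1/2$, and write $\Phi=\Phi(a,b)$ and $\gamma=\gamma(a,b)$. The tangent plane of $\varphi$ at $(h(a),h(b))$ is $m+\kappa x-Ty$, where
\begin{equation}\label{eq:param}
\kappa=\frac1{2\Phi\, g'((1-2a)^2)},\qquad T=\frac1{2\Phi\, g'((1-2b)^2)},\qquad m=\Phi-\kappa h(a)+Th(b).
\end{equation}
Since $g'$ increases, $0<T<\kappa$. We also put $c=h'(a)=\ln\frac{1-a}a$, so that $\kappa c=\partial\Phi/\partial a=2(1-2a)/\Phi$.

Call the pair $(a,b)$ \emph{admissible} if $b>0$ and $b+\eta\le a\le1/2-\eta$. For admissible pairs, $\Phi,\kappa,c,\gamma$ are bounded above and below by positive constants. The number $T$ may be arbitrarily small, and no constant in the proof of Theorem~\ref{thm:main} depends on it.

For a $2\times2$ density matrix we use the notation
\[
\sigma=\begin{pmatrix}1-q&\xi/2\\ \xi/2&q\end{pmatrix},\qquad
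\delta(\sigma)^2=(\xi-\Phi)^2+\big(\min\{q,1-q\}-a\big)^2 .
\]

\begin{lemma}\label{lem:bit}
Every $2\times2$ density matrix $\sigma$ satisfies
\[
\xi~\le~m+(\kappa-T)\,h(q)+T\,\big(h(q)-S(\sigma)\big).
\]
If $(a,b)$ is admissible, then $\eps\,\delta(\sigma)^2$ may be added to the left-hand side, and $m$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Let $a'=\min\{q,1-q\}$, and let $b'$ be the smaller eigenvalue of $\sigma$. Then $(1-2b')^2=(1-2a')^2+\xi^2$, that is, $|\xi|=\Phi(a',b')$. The difference between the two sides of the inequality is
\[
\Gamma=m+\kappa h(a')-Th(b')-\xi ,
\]
and it is non-negative because $\varphi$ lies below its tangent plane.

Now let $(a,b)$ be admissible. Consider the segment from $(h(a),h(b))$ to $(h(a'),h(b'))$. On its first half we have $\varphi\ge\Phi/2$ by concavity, and $x\ge h(a)/2$, so that $g'(Y(x))\le C$. By Lemma~\ref{lem:concave}, $\Gamma\ge\eps(h(a')-h(a))^2$. Since $h$ is concave and $a\le1/2-\eta$, this gives
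\begin{equation}\label{eq:gap}
\Gamma~\ge~\eps(a'-a)^2 .
\end{equation}
Next, put $Z=(1-2a)^2$ and $Z'=(1-2a')^2$. By the convexity of $g$ and by (\ref{eq:param}),
\[
T\big(h(b)-h(b')\big)~\ge~\frac{\xi^2-\Phi^2+Z'-Z}{2\Phi}.
\]
Therefore
\[
\Gamma~\ge~\frac{(\xi-\Phi)^2}{2\Phi}-\kappa\Big(g(Z')-g(Z)-g'(Z)(Z'-Z)\Big)~\ge~\frac{(\xi-\Phi)^2}2-C(a'-a)^2 .
\]
The last step uses that $g$ is bounded on $[0,1]$ and that $Z$ is bounded away from $1$. Together with (\ref{eq:gap}), this gives $\Gamma\ge\eps\,\delta(\sigma)^2$. The choice $\sigma=\diag(1,0)$ shows that $m\ge\eps a^2$.
\end{proof}

We write an edge of the cube as $e=(x,y)$, always with $|y|=|x|+1$. Let $\rho$ be a density matrix with diagonal $p$. Put $w_e=p(x)+p(y)$. If $w_e>0$, let $\sigma_e$ be the principal submatrix of $\rho$ on $(x,y)$, divided by $w_e$. Denote its parameters by $q_e,\xi_e,\delta_e$. Edges with $w_e=0$ are left out of all sums. Finally, put
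\[
\mathcal F(\rho)~=~nm+\kappa H(\rho)-TS(\rho).
\]

\begin{lemma}\label{lem:tensor}
We have $\Tr\rho M\le\mathcal F(\rho)$. If $(a,b)$ is admissible, then
\[
\Tr\rho M+\eps\sum_ew_e\delta_e^2~\le~\mathcal F(\rho).
\]
\end{lemma}

\begin{proof}
Note that $\sum_ew_e=n$ and $\sum_ew_e\xi_e=\Tr\rho M$. By Lemma~\ref{lem:bit}, it is enough to show that
\[
\sum_ew_eh(q_e)\le H(\rho)\qquad\text{and}\qquad\sum_ew_e\big(h(q_e)-S(\sigma_e)\big)\le H(\rho)-S(\rho).
\]
Let $X$ have distribution $p$. The edges in direction $i$ contribute to the first sum the entropy of $X_i$ given all the other coordinates. This is at most the entropy of $X_i$ given $X_1,\ldots,X_{i-1}$, and the chain rule gives the first inequality.

The second inequality is a conditional form of the superadditivity of the relative entropy of coherence (cf.\ \cite{XLF}). Let $P_i$ be the pinching which erases the entries $(x,x')$ with $x_i\ne x'_i$. Let $\rho_i=P_1\cdots P_i\rho$. Then $\rho_0=\rho$ and $S(\rho_n)=H(\rho)$. Applying the pinching $\prod_{j\ne i}P_j$ to both arguments, we get
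\[
S(\rho_i)-S(\rho_{i-1})~=~D(\rho_{i-1}\|\rho_i)~\ge\sum_{e\text{ in direction }i}w_e\big(h(q_e)-S(\sigma_e)\big).
\]
It remains to sum over $i$.
\end{proof}

A continuous concave function on a triangle, smooth in the interior, is the infimum of its tangent planes at interior points. So Lemma~\ref{lem:tensor} gives $\Tr\rho M\le n\,\varphi(H(\rho)/n,S(\rho)/n)$, which is Proposition~\ref{pro:LS}.

For Theorem~\ref{thm:sum}, let $\rho$ be $1/k$ times the projection on the span of the top $k$ eigenvectors of $M_A$. Then $S(\rho)=\ln k$ and $H(\rho)\le\ln|A|$, and $\Tr\rho M$ is the average of the top $k$ eigenvalues. Since $\Phi(a,b)$ increases in $a$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Define $\omega$ by $\kappa\omega^3=n\Phi c^2/2$. Then $\omega$ is of order $N$, and $\zeta\kappa\omega=\gamma N$. The numbers $\kappa,c,\omega$ make sense for $b=0$ as well. The theorem will follow from the next two claims.

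\begin{lemma}\label{lem:lower}
Let $b\ge0$ and $b+\eta\le a\le1/2-\eta$, and let $n$ be large. Then $B(n,\lfloor an\rfloor)$ has at least $e^{nh(b)}$ eigenvalues which are at least $n\Phi-\gamma N-C\log n$.
\end{lemma}

\begin{proposition}\label{pro:trace}
Let $(a,b)$ be admissible, and let $1\le|A|\le s=e^{nh(a)}$. Then
\[
T\ln\Tr e^{M_A/T}~\le~n\Phi+Tnh(b)-\gamma N+C\log n .
\]
\end{proposition}

Indeed, we may assume that $n$ is large. The lemma gives the lower bounds in the theorem, since $|B(n,\lfloor an\rfloor)|\le s$. For $k>1$, the proposition gives the upper bound, since $ke^{\lambda_k(A)/T}\le\Tr e^{M_A/T}$. For $k=1$, use $\lambda_1(A)\le T\ln\Tr e^{M_A/T}$ and let $b\to0$.

\subsubsection{The lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $r=\lfloor an\rfloor$ and $t=\lceil bn+C\log n\rceil$. For a large enough $C$,
\begin{equation}\label{eq:mult}
\binom nt-\binom n{t-1}~\ge~\frac1{n+1}\binom nt~\ge~e^{nh(b)} .
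\end{equation}
So it suffices to find one suitable eigenvalue of $M_t$. Index its rows by $j=r+1-\ell$. For $j\le\sqrt n+1$, the off-diagonal entries in row $j$ are $\frac12(n\Phi-\kappa cj)+O(\log n)$.

Let $w=\omega/c$, so that $\kappa c=n\Phi/(2w^3)$. Put $v_j=\Ai(j/w-\zeta)$ for $0\le j\le\sqrt n$, and $v_j=0$ for larger $j$. Note that $v_0=0$. We have $\Ai''(z)=z\Ai(z)$, and $\Ai$ and its derivatives decay faster than exponentially. So for $1\le j\le\sqrt n+1$, Taylor's formula gives
\[
v_{j-1}+v_{j+1}=\Big(2+\frac{j/w-\zeta}{w^2}\Big)v_j+O\big(w^{-4}e^{-j/w}\big).
\]
In $(M_tv)_j$, the two main terms that are linear in $j$ cancel. What remains is
\[
(M_tv)_j=(n\Phi-\zeta\kappa\omega)\,v_j+O\big(e^{-j/w}\log n\big).
\]
Both $\|v\|^2$ and $\sum_je^{-2j/w}$ are of order $w$. Hence $M_t$ has an eigenvalue within $O(\log n)$ of $n\Phi-\gamma N$.
\end{proof}

The rest of this subsection proves Proposition~\ref{pro:trace}. From now on $(a,b)$ is admissible.

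\subsubsection{An inequality for the lowering operator}

Let $J=J_n$ be the matrix with $J(x,y)=1$ if $(x,y)$ is an edge with $|y|=|x|+1$, and $J(x,y)=0$ otherwise. Thus $M=J+J^\top$. Let $R_+=(J^\top J)^{1/2}$ and $R_-=(JJ^\top)^{1/2}$. The singular value decomposition of $J$ shows that for all vectors $v,v'$,
\begin{equation}\label{eq:polar}
2\langle v',Jv\rangle~\le~\langle v,R_+v\rangle+\langle v',R_-v'\rangle .
\end{equation}

\begin{lemma}\label{lem:directed}
Every density matrix $\rho$ on $\cube$, $n\ge2$, satisfies $2\Tr\rho R_\pm\le\mathcal F(\rho)+C\log n$.
\end{lemma}

\begin{proof}
Complementing all coordinates exchanges $R_+$ and $R_-$, so we consider only $R_+$. Let $\mu=m/2$, which is bounded below by Lemma~\ref{lem:bit}. For $x\ge0$ define
\[
F_n(x)=\begin{cases}2\sqrt x,&x\ge\mu^2n^2,\\ \mu n+x/(\mu n),&x<\mu^2n^2.\end{cases}
\]
Then $F_n(x)\ge2\sqrt x$. The derivative $F_n'(x)=1/\max\{\sqrt x,\mu n\}$ has Lipschitz constant $O(n^{-3})$. Differentiating in $n$ shows that
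\begin{equation}\label{eq:Fn}
F_n(x)-F_{n-1}(x)~\le~\mu\big(1-x/(\mu n)^2\big)_+ .
\end{equation}
Let $K_n=J_n^\top J_n$. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\Tr\rho F_n(K_n)~\le~\mathcal F(\rho)+C\sum_{i=1}^n\frac1i .
\end{equation}
This implies the lemma. For $n=0$ both sides vanish.

Split the cube according to the last coordinate. Then
\[
J_n=\begin{pmatrix}J_{n-1}&I\\0&J_{n-1}\end{pmatrix},\qquad
K_n=K'+\begin{pmatrix}0&J_{n-1}^\top\\J_{n-1}&I\end{pmatrix},\qquad\text{where}\quad K'=K_{n-1}\oplus K_{n-1}.
\]
On level $\ell$ of $\{0,1\}^{n-1}$, the matrix $J_{n-1}^\top J_{n-1}-J_{n-1}J_{n-1}^\top$ is the scalar $2\ell-(n-1)$. Take a singular value decomposition of $J_{n-1}$ in which each singular vector is supported on one level. It splits $\R^{\cube}$ into orthogonal blocks, invariant under both $K_n$ and $K'$. There are two kinds of blocks.

\begin{itemize}
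\item A pair of singular vectors with $J_{n-1}v=zv'$ and $0<z\le n$ gives a block with basis $(v,0),(0,v')$. On this block $K'=\diag(z^2,z^2+d)$ for some $|d|\le n$, and $K_n-K'=\left(\begin{smallmatrix}0&z\\z&1\end{smallmatrix}\right)$.
\item The other blocks are one-dimensional. Each is spanned by a vector $(v,0)$ with $J_{n-1}v=0$, or by a vector $(0,v')$ with $J_{n-1}^\top v'=0$. On such a block $K_n-K'$ is $0$ or $1$.
\end{itemize}

Consider a block of the first kind, and let $\tau=zF_n'(z^2)=\min\{1,z/(\mu n)\}$. The eigenvalues of $K_n$ and $K'$ on this block are $z^2+O(n)$. Linearizing $F_n$ at $z^2$ gives, in operator norm,
\[
F_n(K_n)-F_n(K')=F_n'(z^2)(K_n-K')+O(1/n)=\tau\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(1/n).
\]
By (\ref{eq:Fn}), $F_n(K')-F_{n-1}(K')\preceq\big(\mu(1-\tau^2)+C/n\big)I$. Since $\mu(1-\tau^2)\le(1-\tau)m$, we obtain
\begin{equation}\label{eq:block}
F_n(K_n)-F_{n-1}(K')~\preceq~\tau\begin{pmatrix}0&1\\1&0\end{pmatrix}+\Big((1-\tau)m+\frac Cn\Big)I .
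\end{equation}
On a block of the second kind, the left-hand side is at most $m+C/n$.

Write the compression of $\rho$ to the $j^{th}$ block as $w_j\sigma_j$, where $\sigma_j$ is a density matrix with parameters $q_j,\xi_j$. For a one-dimensional block, take $\sigma_j$ to be $\diag(1,0)$ or $\diag(0,1)$, according to the half of the cube which supports the block. The two entropy terms in Lemma~\ref{lem:bit} are non-negative. So the upper bound on $\xi_j$ in that lemma is also an upper bound on $\tau\xi_j+(1-\tau)m$. Hence
\[
\Tr\rho\big(F_n(K_n)-F_{n-1}(K')\big)~\le~m+\frac Cn+(\kappa-T)\sum_jw_jh(q_j)+T\sum_jw_j\big(h(q_j)-S(\sigma_j)\big).
\]
Write $P_n\rho=(1-q)\rho^0\oplus q\rho^1$, where $\rho^0,\rho^1$ are density matrices on $\{0,1\}^{n-1}$. Then $\sum_jw_jq_j=q$, so the first sum is at most $h(q)$. Applying the pinching defined by the blocks, we see that the second sum is at most
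\[
D(\rho\|P_n\rho)~=~h(q)+(1-q)S(\rho^0)+qS(\rho^1)-S(\rho).
\]
Finally,
\begin{align*}
\Tr\rho F_{n-1}(K')&=(1-q)\Tr\rho^0F_{n-1}(K_{n-1})+q\Tr\rho^1F_{n-1}(K_{n-1}),\\
H(\rho)&=h(q)+(1-q)H(\rho^0)+qH(\rho^1).
\end{align*}
Thus (\ref{eq:ind}) for $\rho^0$ and $\rho^1$ implies (\ref{eq:ind}) for $\rho$.
\end{proof}

\subsubsection{Reduction to down-sets}

Call $A$ a \emph{down-set} if $y\in A$ implies $x\in A$ for every edge $(x,y)$. The next lemma is a two-point symmetrization argument. Compare \cite{BS} for heat kernels in the continuous setting, and \cite{BLL} for $\lambda_1$ in the cube. Matrices indexed by $A$ are extended by zero to the whole cube.

\begin{lemma}\label{lem:down}
Among sets of a given size, $\Tr e^{M_A/T}$ is maximized by a down-set. If $A$ is a down-set, then $e^{M_A/T}(x,x)\ge e^{M_A/T}(y,y)$ for every edge $(x,y)$.
\end{lemma}

\begin{proof}
Fix a direction, and call the $2^{n-1}$ edges of the cube in this direction fibers. Write $M_A=M'+M''$, where $M'$ contains the edges in this direction. By the Lie product formula, $e^{M_A/T}$ is the limit of $\big(e^{tM'}(I+tM'')\big)^L$ as $L\to\infty$, where $t=1/(LT)$.

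The matrix $e^{tM'}$ has a $2\times2$ block $E_f$ for each fiber $f$. If $f\subseteq A$, then $E_f=\left(\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{smallmatrix}\right)$. Otherwise $E_f$ is the coordinate projection on $f\cap A$. Expand the $L^{th}$ power. Its two diagonal entries on a fiber $f_1$ are those of a linear combination of products $E_{f_1}\cdots E_{f_L}$. The coefficients are non-negative and do not depend on $A$.

Consider one such product. Each run of fibers contained in $A$, possibly an empty run, contributes a matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\alpha\end{smallmatrix}\right)$ with $\alpha\ge\beta\ge0$. Suppose that no factor is zero and that some factor has rank one. Then the trace is a product of one entry from each cyclic run. If all rank-one factors are $\diag(1,0)$, then all these entries are diagonal, so the trace is as large as possible. In that case the first diagonal entry of the product is also at least the second. If no factor has rank one, the two diagonal entries are equal.

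This proves the second claim. It also shows that the trace does not decrease if, in each fiber meeting $A$ in one point, we move that point to the lower end. Repeating this operation in all directions leads to a down-set, since $\sum_{x\in A}|x|$ drops whenever $A$ changes.
\end{proof}

\subsubsection{The Gibbs state and its tilts}

By Lemma~\ref{lem:down} we may assume that $A$ is a down-set. Let
\[
Z=\Tr e^{M_A/T},\qquad\rho=\frac1Z\,e^{M_A/T},\qquad\Delta=nm+\kappa\ln s-T\ln Z .
\]
Since $nm+\kappa\ln s=n\Phi+Tnh(b)$, our goal is to prove that $\Delta\ge\gamma N-C\log n$. We have $T\ln Z=\Tr\rho M+TS(\rho)$, so $\Delta\ge0$ by Lemma~\ref{lem:tensor}. We may therefore assume that $n$ is large and that $\Delta\le\gamma N$.

Let $p$ be the diagonal of $\rho$, and let $\E$ denote expectation with respect to $p$. Let $K\ge2$ be a constant, to be chosen at the end. \emph{Until then no constant depends on $K$}, and $n$ is taken large in terms of $K$ and $\eta$. For $x\in A$ put
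\[
u(x)~=~K\ln n+\ln\big(1+n^3s\,p(x)\big).
\]
Then $K\ln n\le u(x)\le n$.

From here on, sums over $e=(x,y)$ run over the edges with $x\in A$. Since $A$ is a down-set, these are all the edges meeting $A$. Put $\rho_e=\rho(x,y)\ge0$. If $y\notin A$, terms containing the factor $\rho_e$ or $p(y)$ are read as zero. By Lemma~\ref{lem:down}, $p(y)\le p(x)$, that is, $q_e\le1/2$. If $y\in A$, put $j_e=u(x)-u(y)$. Using $\rho_e^2\le p(x)p(y)$, we get
\begin{equation}\label{eq:jump}
0\le j_e\le\ln\frac{p(x)}{p(y)},\qquad
\max\{\rho_e,p(y)\}\le p(x)e^{-j_e/2},\qquad
\frac{u(x)}{u(y)}\le1+j_e .
\end{equation}

We will apply Lemmas~\ref{lem:tensor} and~\ref{lem:directed} to tilted versions of $\rho$. For a positive function $\chi$ on $A$, viewed as a diagonal matrix, let
\[
\nu_\chi=\E\chi^2,\qquad\rho_\chi=\chi\rho\chi/\nu_\chi .
\]

\begin{lemma}\label{lem:tilt}
If $\max\chi\le n\min\chi$, then
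\[
\nu_\chi\mathcal F(\rho_\chi)~\le~\E\Big[\chi^2\big(\Delta+\kappa K\ln n+C\ln n-\kappa u\big)\Big]+\sum_e\rho_e\big(\chi(x)^2+\chi(y)^2\big).
\]
\end{lemma}

\begin{proof}
Multiplying $\chi$ by a constant, we may assume that $\nu_\chi=1$. Then $\chi\le n$. On $\R^A$, the matrix $\rho_\chi$ has the same spectrum as $\rho'=\rho^{1/2}\chi^2\rho^{1/2}$, and $\rho'\preceq n^2\rho$. The logarithm is operator monotone, so
\[
-S(\rho_\chi)~=~\Tr\rho'\ln\rho'~\le~\Tr\rho'\ln\rho+2\ln n~=~\Tr\chi^2\rho\ln\rho+2\ln n .
\]
Since $T\ln\rho=M_A-(T\ln Z)I$ and $T\le\kappa$, this gives
\[
-TS(\rho_\chi)~\le~\sum_e\rho_e\big(\chi(x)^2+\chi(y)^2\big)-T\ln Z+C\ln n .
\]
The diagonal of $\rho_\chi$ is $\chi^2p$. By the non-negativity of relative entropy, $H(\rho_\chi)\le-\E[\chi^2\ln p]$. By the definition of $u$,
\[
-\ln p~\le~\ln s+(K+3)\ln n-u+\frac1{n^3sp}.
\]
The last term contributes $\E[\chi^2/(n^3sp)]\le|A|/(ns)\le1$. Adding the two estimates proves the lemma.
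\end{proof}

Put $\Delta'=\Delta+\kappa K\ln n+C_0\ln n$, where $C_0$ is the sum of the constants in Lemmas~\ref{lem:directed} and~\ref{lem:tilt}. Then $0\le\Delta'\le CN$. Put also
\[
\Theta~=~n\E u^{-3}.
\]
The next lemma says that $u$ is typically at most of order $N$, and that $\delta_e$ is typically small, both where $u$ is large and where it is small.

\begin{lemma}\label{lem:apriori}
We have
\[
\E u^2\le CN^2,\qquad\sum_ep(x)\big(u(x)+N\big)\delta_e^2\le CN^2,\qquad\sum_e\frac{p(x)}{u(x)}\,\delta_e^2\le C(1+\Theta).
\]
\end{lemma}

\begin{proof}
We use two tilts: $\chi=z^{1/2}$ with $z=u+N$, and $\chi=z^{-1/2}$ with $z=u$. Both satisfy the assumption of Lemma~\ref{lem:tilt}. Let $\tilde w_e,\tilde q_e,\tilde\delta_e$ be the edge parameters of $\rho_\chi$. Note that $\nu_\chi\tilde w_e\ge p(x)\chi(x)^2$ and $\nu_\chi\Tr\rho_\chi M=2\sum_e\rho_e\chi(x)\chi(y)$. So Lemmas~\ref{lem:tensor} and~\ref{lem:tilt} give
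\begin{equation}\label{eq:local}
\eps\sum_ep(x)\chi(x)^2\tilde\delta_e^2~\le~\E\big[\chi^2(\Delta'-\kappa u)\big]+\sum_e\rho_e\big(\chi(x)-\chi(y)\big)^2 .
\end{equation}
By (\ref{eq:jump}) and the mean value theorem,
\[
\rho_e\big(\chi(x)-\chi(y)\big)^2~\le~p(x)e^{-j_e/2}j_e^2(1+j_e)^3\frac{\chi(x)^2}{z(x)^2}~\le~Cp(x)\frac{\chi(x)^2}{z(x)^2}.
\]

We claim that $\delta_e\le C(\tilde\delta_e+1/z(x))$. Since $\delta_e\le2$, we may assume that $\tilde\delta_e\le a/2$. Then $\tilde q_e\ge a/2$, and in particular $y\in A$. As $u\ge2$, we have $|\ln(\chi(x)^2/\chi(y)^2)|\le j_e/2$. Hence
\[
\frac{j_e}2~\le~\ln\frac{p(x)\chi(x)^2}{p(y)\chi(y)^2}~=~\ln\frac{1-\tilde q_e}{\tilde q_e}~\le~C.
\]
It follows that $\chi(y)/\chi(x)=1+O(1/z(x))$. So the tilt changes the entries of $\sigma_e$ by $O(1/z(x))$, which proves the claim.

Substituting these estimates in (\ref{eq:local}), we get
\[
\sum_ep(x)\chi(x)^2\delta_e^2+\E\big[\chi^2u\big]~\le~C\,\E\Big[\chi^2\Big(N+\frac n{z^2}\Big)\Big].
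\]
For the first tilt, the right-hand side is at most $CN\,\E[u+N]$. Since $\E u\le(\E u^2)^{1/2}$, this gives the first two claims. For the second tilt, the right-hand side is $C\,\E[N/u+N^3/u^3]\le C(1+\Theta)$.
\end{proof}

\subsubsection{Completing the proof of Proposition~\ref{pro:trace}}

Let $f$ be a function on $[K\ln n,n]$ with $|f|\le C$, and write $f_x=f(u(x))$. Let $\chi_\pm(x)=e^{\pm f_x}$. For an eigenvector $\psi$ of $\rho$, apply (\ref{eq:polar}) with $v=\chi_+\psi$ and $v'=\chi_-\psi$. Summing, with the eigenvalues of $\rho$ as weights, gives
\[
2\sum_e\rho_e\,e^{f_y-f_x}~\le~\nu_{\chi_+}\Tr\rho_{\chi_+}R_++\nu_{\chi_-}\Tr\rho_{\chi_-}R_- .
\]
Bounding the right-hand side by Lemmas~\ref{lem:directed} and~\ref{lem:tilt}, we arrive at the key inequality
\begin{equation}\label{eq:key}
\sum_e\rho_eI_e~\le~\E\big[\cosh(2f)\,(\Delta'-\kappa u)\big],\qquad\text{where}\quad I_e=2e^{f_y-f_x}-\cosh2f_x-\cosh2f_y .
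\end{equation}

{\bf The choice of $f$.} As in the usual proofs of Hardy-type inequalities, we take the logarithmic derivative of a ground state. For $z>0$, let $G(z)=\Ai'(z-\zeta)/\Ai(z-\zeta)$. The Airy equation gives
\[
G'+G^2=z-\zeta .
\]
The function $\Ai$ is entire of order $3/2$, and its zeros $-\zeta=-\zeta_1>-\zeta_2>\ldots$ are real. Its Hadamard product gives $-G'(z)=\sum_i(z+\zeta_i-\zeta)^{-2}$. Therefore
\begin{equation}\label{eq:G}
z^{-2}\le-G'(z)\le z^{-2}+C,\qquad|G''(z)|\le2z^{-3}+C,\qquad G(z)^2\le C(z^{-2}+z).
\end{equation}
Define
\[
f(u)=\frac c{2\omega}\,G\Big(\frac{u+K\ln u}\omega\Big),\qquad Q(u)=-cf'(u)-2f(u)^2 .
\]
The role of the term $K\ln u$ is to create a surplus which will absorb the errors. On $[K\ln n,n]$ we have $K\ln u\le K\ln n\le u$. With $z=(u+K\ln u)/\omega\le2u/\omega$, we get
\begin{equation}\label{eq:Q}
n\Phi\,Q(u)~=~\kappa\omega\Big(\zeta-z-\frac KuG'(z)\Big)~\ge~\gamma N-\kappa u-\kappa K\ln n+\frac{K\Phi c^2}8\cdot\frac n{u^3}.
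\end{equation}
Since $K\le u$, (\ref{eq:G}) also gives, with constants independent of $K$,
\[
|f|\le C\Big(\frac1u+\sqrt{\frac un}\Big),\qquad|f'|\le C\Big(\frac1{u^2}+\frac1{N^2}\Big),\qquad|f''|\le C\Big(\frac1{u^3}+\frac1n\Big).
\]
In particular $f$ is bounded, as required. Put
\[
U(u)=\frac1{u^2}+\frac{u+N}n,\qquad V(u)=\frac1{u^3}+\frac1n\Big(1+\frac{u^2}{N^2}\Big).
\]
Then
\begin{equation}\label{eq:UV}
f^2+|f'|\le CU,\qquad|f''|+|ff'|+(f')^2+f^4\le CV .
\end{equation}

{\bf The contribution of one edge.} Write $Q_x,U_x,V_x$ for the values of these functions at $u(x)$. We claim that every edge $e=(x,y)$ with $x\in A$ satisfies
\begin{equation}\label{eq:edge}
\Big|\rho_eI_e-\Phi\big(p(x)Q_x+p(y)Q_y\big)\Big|~\le~Cp(x)\big(U_x\delta_e+V_x\big)+\frac C{n^3s}.
\end{equation}

Suppose first that $\delta_e>a/2$. This includes the case $y\notin A$. It suffices to bound each of the three terms on the left by $Cp(x)U_x$. For $p(x)Q_x$ this follows from (\ref{eq:UV}). The other two terms vanish unless $y\in A$. If $y\in A$, then $U\le(1+j_e)^2U_x$ on $[u(y),u(x)]$. So $|I_e|+|Q_y|\le C(1+j_e)^3U_x$, and the factor $e^{-j_e/2}$ in (\ref{eq:jump}) gives the required bound.

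Suppose now that $\delta_e\le a/2$. Then $a/2\le q_e\le1/2$ and $|q_e-a|\le\delta_e$. Hence $\ln(p(x)/p(y))=c+O(\delta_e)$. By the definition of $u$, the jump $j_e$ is bounded and
\[
j_e=c+O(\delta_e)+O\Big(\frac1{n^3s\,p(x)}\Big).
\]
On $[u(y),u(x)]$ we have $V\le CV_x$. So Taylor's formula and (\ref{eq:UV}) give
\[
I_e=-2j_ef'(u(x))-4f_x^2+O(V_x),\qquad Q_y=Q_x+O(V_x).
\]
Finally, $\rho_e=\frac12w_e\xi_e=\frac12(p(x)+p(y))(\Phi+O(\delta_e))$. Since $U$ is bounded, these estimates imply (\ref{eq:edge}).

{\bf Summing up.} We sum (\ref{eq:edge}) over the edges. There are at most $ns$ of them, and each point of $A$ lies on exactly $n$. So the main terms add up to $n\Phi\,\E Q$. The errors are controlled by Lemma~\ref{lem:apriori}:
\begin{align*}
\sum_ep(x)V_x&~\le~n\E V~\le~C(1+\Theta),\\
\sum_ep(x)\frac{\delta_e}{u(x)^2}&~\le~\sum_ep(x)\Big(\frac{\delta_e^2}{u(x)}+\frac1{u(x)^3}\Big)~\le~C(1+\Theta),\\
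\sum_ep(x)\frac{u(x)+N}n\,\delta_e&~\le~\frac1n\Big(\sum_ep(x)(u(x)+N)\delta_e^2\Big)^{1/2}\Big(n\E[u+N]\Big)^{1/2}~\le~C .
\end{align*}
Together with (\ref{eq:Q}), this shows that the left-hand side of (\ref{eq:key}) is at least
\[
\gamma N-\kappa\E u-\kappa K\ln n+\frac{K\Phi c^2}8\,\Theta-C(1+\Theta).
\]
Since $1\le\cosh2f\le1+CU$, the right-hand side of (\ref{eq:key}) is at most
\[
\Delta'-\kappa\E u+CN\E U~\le~\Delta'-\kappa\E u+C(1+\Theta).
\]
Here we used $N/u^2\le1+N^3/u^3$ and $\E u\le CN$. Comparing the two sides,
\[
\Delta'~\ge~\gamma N-\kappa K\ln n-C+\Big(\frac{K\Phi c^2}8-C\Big)\Theta .
\]
The constant $C$ does not depend on $K$. So we can choose $K=K(\eta)$ for which the coefficient of $\Theta$ is non-negative. This gives $\Delta\ge\gamma N-O(\log n)$. Proposition~\ref{pro:trace} follows, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:heat}}

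We may assume that $n$ is large. Define $a$ by $|B|=e^{nh(a)}$. Then $\eta/2\le a\le r/n\le1/2-\eta$. Consider $T$ in (\ref{eq:param}) as a continuous function of $b\in(0,a)$. It tends to $0$ as $b\to0$, and it is at least $\eps/\sqrt{a-b}$ for $b\ge a/2$. So there is a $b$ with $T=1/\beta$, and $a-b$ is bounded below in terms of $\eta$ and $\beta$. Thus $(a,b)$ is admissible for a smaller value of $\eta$. Since $B\supseteq B(n,\lfloor an\rfloor)$, Proposition~\ref{pro:trace} and Lemma~\ref{lem:lower} give
\[
\ln\Tr e^{\beta M_A}~\le~nh(b)+\beta(n\Phi-\gamma N)+O_{\eta,\beta}(\log n)~\le~\ln\Tr e^{\beta M_B}+O_{\eta,\beta}(\log n).
\]
\qed

\subsection{Proof of Corollary~\ref{cor:large}}

Let $B=B(n,r)$ and $L=\ln(2^n/|B|)$. Since $L\to\infty$, we may assume that $r\le n/2$. Define $a,b$ by $|B|=e^{nh(a)}$ and $k=e^{nh(b)}$, and note that $r\ge an$. Put
\[
\tau=bn,\qquad y=(1-2a)n,\qquad X=4\tau(n-\tau)+y^2 .
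\]
Theorem~\ref{thm:sum} says that $\lambda_k(A)\le\sqrt{n^2-X}$. Since $L=ng(y^2/n^2)\le y^2/n$, we have $y\ge\sqrt{nL}$ and $X\ge n(2\tau+L)$. Let
\[
t=\big\lceil\tau+10(1+\tau)^{2/3}\big\rceil,\qquad w=\lceil\sqrt n\,\rceil,\qquad X'=4\tau(n-\tau)+4n(t-\tau)+(y+2w)^2 .
\]
Then $X'=(1+o(1))X$ as $L\to\infty$. Moreover,
\begin{equation}\label{eq:X}
X'~\ge~4t'(n-t')+(y+2w)^2\qquad\text{for all real }t'\le t .
\end{equation}
We claim that $\lambda_k(B)\ge\sqrt{(n^2-X')_+}-5$.

Suppose that $t>r-w$. Then (\ref{eq:X}) with $t'=an-w$ gives $X'\ge n^2$. The claim holds because the spectrum of $B$ is symmetric about $0$, so that $\lambda_k(B)\ge0$ for $k\le|B|/2$.

Suppose now that $t\le r-w$. We have $h'(t/n)\ge0$, and $h''\le-n/t$ on $(0,t/n]$. So
\[
nh(t/n)-nh(\tau/n)~\ge~\frac{(t-\tau)^2}{2t}~\ge~\ln\sqrt{8t},
\]
and therefore $\binom nt\ge k$. Consider the matrices $M_0,\ldots,M_t$, which occur $\binom nt$ times in total. In each of them, the entries joining consecutive levels among $r-w,\ldots,r$ are at least
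\[
\tfrac12\sqrt{(n-2t)^2-(n-2r+2w)^2}~\ge~\tfrac12\sqrt{(n^2-X')_+},
\]
by (\ref{eq:X}). So each has an eigenvalue which is at least $\sqrt{(n^2-X')_+}\cdot\cos\frac\pi{w+2}$. This proves the claim.

The function $\psi(z)=1-\sqrt{(1-z)_+}$ satisfies $\psi((1+o(1))z)=(1+o(1))\psi(z)$, uniformly in $z\in(0,1]$. Also, $n\psi(X/n^2)\ge X/(2n)\ge L/2\to\infty$. We conclude that
\[
n-\lambda_k(B)~\le~n\psi(X'/n^2)+5~=~(1+o(1))\,n\psi(X/n^2)~\le~(1+o(1))\big(n-\lambda_k(A)\big).
\]
\qed

\subsection{Proof of Corollary~\ref{cor:uncertainty}}

In this proof constants may depend on $\theta$ as well, and $n$ is large. We write $\Phi=\Phi(\delta,b)$. This number is bounded away from $0$ and $1$. We need to show that $\ln s_\theta=n(\ln2-g(\Phi^2))+O(N\log^2n)$. Recall that the Fourier transform turns $M$ into multiplication by $n-2|x|$. In particular, $\mathcal P_d$ is the sum of the eigenspaces of $M$ with eigenvalues at least $\lambda=n-2d$.

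We start with the lower bound. Let $A$ and $W$ be as in the definition of $s_\theta$, and let $\Pi$ be the orthogonal projection on $\mathcal P_d$. The space $W'=\{1_Af:f\in W\}$ has dimension $k$. For a non-zero $v=1_Af\in W'$,
\[
\|\Pi v\|~\ge~\frac{\langle v,f\rangle}{\|f\|}~=~\frac{\|v\|^2}{\|f\|}~\ge~\sqrt\theta\,\|v\| .
\]
Let $P$ be the Chebyshev polynomial of degree $j=\lceil N\ln(2n)\rceil$, transplanted to the interval $[-n,\lambda-N]$. Then $|P|\le1$ on this interval, and $P\ge\frac12e^{j\sqrt{N/n}}\ge n$ on $[\lambda,n]$. So $\|P(M)v\|\ge n\sqrt\theta\,\|v\|$. On the other hand, the component of $P(M)v$ in the eigenspaces below $\lambda-N$ has norm at most $\|v\|$. Hence $P(M)W'$ is a $k$-dimensional space on which the Rayleigh quotient of $M$ is at least $\lambda-N-1$.

This space is supported on the set $A'$ of points within distance $j$ of $A$. So $\lambda_k(A')\ge\lambda-N-1$. Write $|A'|=e^{nh(a)}$. By Theorem~\ref{thm:sum},
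\[
(1-2a)^2~\le~(1-2b)^2-(1-2\delta)^2+O(N/n)~=~\Phi^2+O(N/n).
\]
Thus $\ln|A'|\ge n(\ln2-g(\Phi^2))-O(N)$. Since $|A'|\le(n+1)^j|A|$, the lower bound follows.

For the upper bound, apply Lemma~\ref{lem:ball} to $B(n,d)$, with $t=bn+O(\log n)$ as in (\ref{eq:mult}). Let $w=\lceil N\rceil$. Let $v$ be the vector equal to $\sin^2(\pi i/w)$ in row $d-i$, for $0\le i\le w$, and to zero in the other rows. The off-diagonal entries of $M_t$ in these rows are $n\Phi/2+O(N)$, and the second differences of $v$ are $O(w^{-2})$. Hence $\|(M_t-n\Phi)v\|\le CN\|v\|$.

Place $v$ in each of $k$ copies of $M_t$. The resulting functions vanish on level $d$, so $M$ acts on them as the adjacency matrix of the ball does. Their Fourier transforms therefore span a $k$-dimensional space $W\subseteq\mathcal P_d$ in which every $f$ satisfies
\[
\sum_x\big(n-2|x|-n\Phi\big)^2f(x)^2~\le~CN^2\sum_xf(x)^2 .
\]
By Chebyshev's inequality, at least a $\theta$-fraction of $\sum_xf(x)^2$ comes from a fixed ball of radius $n(1-\Phi)/2+O(N)$. The logarithm of the size of this ball is at most $n(\ln2-g(\Phi^2))+O(N)$. \qed

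\end{document}
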